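\documentclass[11pt,a4paper]{article}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,fullpage}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\ot}{\leftarrow}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\rg}{\rho_{\mathrm{gen}}}
\newcommand{\rp}{\rho_{\mathrm{prop}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Tight Asymptotic Bounds for\\ Online Knapsack Problems with a Resource Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online knapsack problem with a resource buffer and removable items.
An algorithm may hold items of total size at most $R$, and at the end it fills a knapsack of capacity $1$ from the items that it holds.
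Han, Kawase, Makino, and Yokomaku placed the competitive ratio between $1+\Omega(1/R)$ and $1+O(\log R/R)$, both for general values and for values proportional to sizes.
We close both gaps.
For the general\&removable case, the ratio is $1+\Theta(1/R)$, and we raise the lower bound to $1+(\ln 4-o(1))/R$.
For the proportional\&removable case, we also determine the leading constant: the ratio is $1+(1+o(1))/(2R)$.
\end{abstract}

\section{Introduction}
In the online knapsack problem, items with sizes and values are revealed one at a time, and an algorithm has to choose among them without knowing what follows.
Han, Kawase, Makino, and Yokomaku~\cite{HKMY} introduced a version with a \emph{resource buffer}.
The algorithm stores items in a buffer of capacity $R\ge 1$.
When the input ends, it moves a most valuable subset of total size at most $1$ into the knapsack.
We consider the \emph{removable} setting, in which a stored item may be dropped at any time but a dropped item never returns.
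An instance is \emph{proportional} if every value equals the corresponding size, and \emph{general} if the values are unrestricted.

As an example, let $R=2$, and let the first items have (size, value) pairs $(0.7,1)$, $(0.8,2)$, and $(0.9,3)$.
One of them must be dropped.
If it is the second, then after a last item $(0.2,2)$ the algorithm obtains $3$, while the optimum is $4$.
The buffer therefore has to offer a good solution for every amount of room that future items might leave.
We ask how the unavoidable loss decreases as $R$ grows.

\subsection*{Related work}
For $R=1$, Iwama and Taketomi~\cite{IT} showed that the ratio of the proportional\&removable case is $(1+\sqrt5)/2$.
Iwama and Zhang~\cite{IZ} studied resource augmentation, where the whole buffer counts as the solution; there the ratio with removal is $1$ for $R\ge2$.

For the buffer model with removal, Han et al.~\cite{HKMY} determined the ratio for $R<2$ in the general case and for $R\le 3/2$ in the proportional case.
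For large $R$, they proved the bounds listed in Table~\ref{tab}.
We know of no later improvement of these bounds.
Subsequent papers treat other ways of postponing decisions, such as reservation~\cite{BGLMR} and recourse~\cite{BKMRSW,FGPP}.

Our proofs use ideas from several sources.
Rounding, dynamic programming, and greedy treatment of cheap items go back to Ibarra and Kim~\cite{IK}.
Keeping both extremes of every size interval is due to Kellerer, Mansini, Pferschy, and Speranza~\cite{KMPS}.
Exchange arguments based on additive combinatorics are used in fast offline algorithms.
The closest to our Lemma~\ref{lem:union} are the arguments of Chan and He~\cite{CH} and He and Xu~\cite{HX}, and the multiplicity bounds of Chen et al.~\cite{CLMZ} and Jin~\cite{Jin}.
The appendix follows the arithmetic regularity method of Green~\cite{Green} and Green and Tao~\cite{GT}; graph regularity was used to sparsify streams by Assadi et al.~\cite{ABKL}.
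Finally, $\ln4$ is the optimal constant for online checkpointing, determined by Bar-On et al.~\cite{BDD}.

\subsection*{Our results}
All algorithms in this paper are deterministic.
Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering
\caption{Competitive ratios with removable items as $R\to\infty$.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{c|cc|cc}\toprule
 & \multicolumn{2}{c|}{Han et al.~\cite{HKMY}} & \multicolumn{2}{c}{This paper}\\
 & lower bound & upper bound & lower bound & upper bound\\\midrule
gen. & $1+\frac1{R+1}$ & $1+O(\frac{\log R}{R})$ & $1+\frac{\ln4-o(1)}{R}$ (Thm.~\ref{thm:lower}) & $1+O(\frac1R)$ (Thm.~\ref{thm:gen})\\
prop. & $1+\frac1{\lceil 2R\rceil+1}$ & $1+O(\frac{\log R}{R})$ & --- & $1+\frac{1+o(1)}{2R}$ (Thm.~\ref{thm:prop})\\\bottomrule
\end{tabular}
\end{table}

For the general\&removable case, we remove the logarithmic factor and thereby obtain the optimal order.
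The algorithm rounds the values and keeps a smallest solution for every attainable rounded value.
There may be many such solutions, but a zero-sum argument shows that their union is small.
We also improve the constant in the lower bound from $1$ to $\ln 4\approx1.386$.
We do not determine the leading constant for this case, and the constant in our upper bound is large.

For the proportional\&removable case, we match the lower bound of~\cite{HKMY} including its leading constant.
Keeping one solution for each of $n$ equal size intervals takes space about $n/2$, but the errors of this rule can accumulate.
We show that $o(n)$ further items, chosen online, suffice to prevent the accumulation.
The resulting $o(1)$ term decays very slowly, so we also give the bound $1+1/\lfloor R\rfloor$, which is valid for every $R\ge1$.

\section{Preliminaries}
An item $e$ has a size $s(e)\in(0,1]$ and a value $v(e)>0$; items of value zero can be ignored.
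Its \emph{density} is $v(e)/s(e)$.
Functions on items are extended to sets by summation.
A set $X$ is \emph{feasible} if $s(X)\le1$.
For items and sets of items, ``smallest'' and ``largest'' refer to $s$.
Ties between items are broken by arrival order.

Let $I=(e_1,\dots,e_T)$ be the input and let $I_i=\{e_1,\dots,e_i\}$.
Starting from $B_0=\emptyset$, an algorithm chooses in round $i$ a buffer $B_i\subseteq B_{i-1}\cup\{e_i\}$ with $s(B_i)\le R$.
The choice may depend on all of $e_1,\dots,e_i$, and, as in~\cite{HKMY}, the running time is unrestricted.
We write $\ALG(I)$ and $\OPT(I)$ for the maximum value of a feasible subset of $B_T$ and of $I_T$, respectively.
The competitive ratio $\inf_{\ALG}\sup_I\OPT(I)/\ALG(I)$ is denoted by $\rg(R)$ in the general case and by $\rp(R)$ in the proportional case.
Several algorithms can be run side by side by storing the union of their buffers.

We use the following two known results.
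\begin{theorem}[Han et al.~\cite{HKMY}]\label{thm:known}
For every $R\ge1$, we have $\rp(R)\ge1+1/(\lceil2R\rceil+1)$.
\end{theorem}
\begin{theorem}[Scherk~\cite{Scherk}]\label{thm:scherk}
Let $A,A'\subseteq\Z_m$ both contain $0$.
If $a+a'=0$ with $a\in A$ and $a'\in A'$ holds only for $a=a'=0$, then $|A+A'|\ge|A|+|A'|-1$.
\end{theorem}

\section{General\&Removable Case}
This section shows that $\rg(R)=1+\Theta(1/R)$.

\subsection{Lower bound}
Items of size close to $1$ with increasing values force an algorithm to solve the checkpointing problem of~\cite{BDD}.
We give a direct proof of the discrete bound that we need.

\begin{theorem}\label{thm:lower}
As $R\to\infty$, we have $\rg(R)\ge1+(\ln4-o(1))/R$.
\end{theorem}

Define $\psi(x)=0$ for $0<x\le1$, and $\psi(x)=x\ln4-\ln(4x)$ for $x\ge1$.
\begin{lemma}\label{lem:psi}
If $x,y>0$ and $x+y>1$, then $\psi(x+y)\le\psi(x)+\psi(y)+\ln(x+y)$.
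\end{lemma}
\begin{proof}
Assume $x\ge y$, and recall that $2^z\le1+z$ for $z\in[0,1]$.
If $y\ge1$, the claim is equivalent to $4xy\le(x+y)^2$.
If $x\ge1>y$, it is equivalent to $4^y\le(x+y)^2/x$, which holds because $4^y\le(1+y)^2\le(x+y)^2/x$.
If $x<1$, it is equivalent to $2^{x+y-1}\le x+y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R$ be large and let $\ALG$ be $(1+\epsilon)$-competitive.
We may assume $0<\epsilon\le2/R$.
Choose $\theta\in(0,1/2)$ with $(\lfloor R\rfloor+1)(1-\theta)>R$.
For $t=1,\dots,T$, present an item $e_t$ of size $1-\theta/t$ and value $t$.
At most $R$ of these items fit in the buffer, and no two fit in the knapsack.

Suppose that $B_t$ contains none of $e_{y+1},\dots,e_x$, where $0\le y<x\le t$.
The input could instead end in round $t+1$ with an item of size $\theta/x$ and value $t-y$.
This item fits together with $e_z$ exactly when $z\le x$.
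The algorithm would then obtain at most $t$, while the optimum is at least $t+x-y$.
Hence
\begin{equation}\label{eq:gap}
x-y\le\epsilon t.
\end{equation}

Let $d_i$ be the first round $t\ge i$ with $e_i\notin B_t$, or $T+1$ if there is none.
Then
\begin{equation}\label{eq:life}
\sum_{i=1}^T\ln\frac{d_i}{i}=\sum_{t=1}^T|B_t|\ln\frac{t+1}{t}\le R\ln(T+1).
\end{equation}
We claim that, for every positive integer $P\le\epsilon T$ and every interval $J\subseteq\{1,\dots,P\}$,
\begin{equation}\label{eq:block}
\sum_{i\in J}\ln\frac{d_i}{i}\ge\psi\Bigl(\frac{|J|+1}{\epsilon P+1}\Bigr).
\end{equation}
We use induction on $|J|$.
If $|J|\le\epsilon P$, the right side is zero.
Otherwise, take $i\in J$ with maximum $d_i$.
We have $|J|\le\epsilon d_i$, by~\eqref{eq:gap} if $d_i\le T$ and by $P\le\epsilon T$ if $d_i=T+1$.
Thus $d_i/i\ge|J|/(\epsilon P)\ge(|J|+1)/(\epsilon P+1)$.
Deleting $i$ splits $J$ into possibly empty intervals $J',J''$ with $(|J'|+1)+(|J''|+1)=|J|+1$.
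The induction hypothesis and Lemma~\ref{lem:psi} now give~\eqref{eq:block}.

Put $\eta=\sqrt\epsilon$ and $P_q=\lfloor(1+\eta)^q\rfloor$.
For each $q\ge1$ with $P_q\le\epsilon T$, apply~\eqref{eq:block} to $P=P_q$ and $J=\{P_{q-1}+1,\dots,P_q\}$.
These intervals are disjoint, and their number is asymptotic to $\ln T/\ln(1+\eta)$ as $T\to\infty$.
As $q\to\infty$, the argument of $\psi$ tends to $z=1/(\eta(1+\eta))$.
Letting $T\to\infty$ in~\eqref{eq:life}, we obtain $R\ge\psi(z)/\ln(1+\eta)\ge\psi(z)/\eta$.
Therefore
\[
\epsilon R\ge\eta\,\psi(z)=\frac{\ln4}{1+\eta}-\eta\ln(4z).
\]
The right side tends to $\ln4$ as $R\to\infty$, since $\eta\le\sqrt{2/R}$.
\end{proof}

\subsection{Upper bound}
Let $n=2^p$ for an integer $p\ge5$.
In round $i$, let $V$ be the least integer power of two that exceeds $\OPT(I_i)$.
Thus $V\le2\,\OPT(I_i)$, and every feasible subset of $I_i$ has value less than $V$.

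An item $e$ is \emph{light} if $v(e)<V/n$, and \emph{heavy} otherwise.
For a heavy item $e$, define integers $0\le a\le p-1$ and $b\ge0$ by
\[
2^{-a-1}V\le v(e)<2^{-a}V,\qquad 2^{-b-1}<s(e)\le2^{-b},
\]
and put $j=\min\{a,b\}$.
The pair $(j,a)$ is the \emph{type} of $e$.
The \emph{rounded value} $\hat v(e)$ is obtained by rounding $v(e)$ down to a multiple of $2^{-j}V/n$.

Order the sets of items lexicographically by $\bigl(s(X),\sum_{e_i\in X}2^i\bigr)$.
A subset of a set $A$ of heavy items is \emph{efficient in $A$} if it comes first among the subsets of $A$ with the same rounded value.
Algorithm~\ref{alg:gen} keeps the densest light items and all feasible efficient sets.

\begin{algorithm}[htb]
\caption{$(1+O(1/R))$-competitive algorithm}\label{alg:gen}
$B_0\ot\emptyset$\;
\For{$i\ot1,2,\dots$}{
  update $V$, and let $B_i\ot\emptyset$\;
  \ForEach{light $e\in B_{i-1}\cup\{e_i\}$, from the highest density to the lowest}{
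    \lIf{$s(B_i)<1$}{$B_i\ot B_i\cup\{e\}$}
  }
  let $A$ be the set of heavy items in $B_{i-1}\cup\{e_i\}$\;
  \lForEach{feasible $X$ that is efficient in $A$}{$B_i\ot B_i\cup X$}
}
\end{algorithm}

\begin{theorem}\label{thm:gen}
If $R\ge48n+2$, then Algorithm~\ref{alg:gen} respects the buffer capacity and is $\frac{n}{n-20}$-competitive.
Consequently, $\rg(R)=1+O(1/R)$ as $R\to\infty$.
\end{theorem}

The main task is to bound the union of the efficient sets.
We start with a standard consequence of Scherk's theorem.

\begin{lemma}\label{lem:zero}
Consider a sequence of at least $m$ nonzero elements of $\Z_m$ in which no element occurs more than $h$ times.
It has a nonempty subsequence of length at most $h$ with sum zero.
\end{lemma}
\begin{proof}
Distribute the terms among $h$ sets, none containing a repeated element.
Add $0$ to each set to obtain $A_1,\dots,A_h$.
If the lemma fails, Theorem~\ref{thm:scherk} applies to $A_1+\dots+A_{i-1}$ and $A_i$ for each $i\ge2$.
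It gives $|A_1+\dots+A_h|\ge1+\sum_i(|A_i|-1)>m$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:union}
Let $M$ and $K$ be positive integers.
Let $G$ be a set of heavy items whose rounded values, measured in a common unit, are integers in $[M,2M)$.
Then the efficient sets in $G$ with at most $K$ items have a union of cardinality at most
\[
3(2M+K)\sum_{h=1}^{\lceil K/3\rceil}\frac1h.
\]
\end{lemma}
\begin{proof}
In this proof, ``value'' means rounded value in the given unit.
Replace $s(e_i)$ by $s(e_i)+\eta2^i$ for a sufficiently small $\eta>0$.
An efficient set is then strictly smaller than every other subset of $G$ with the same value.

Let $e_{m,1},e_{m,2},\dots$ be the items of value $m$ in increasing order of size.
An efficient set with $r$ items of value $m$ contains $e_{m,1},\dots,e_{m,r}$.
Let $U_r$ be the set of values $m$ such that some efficient set with at most $K$ items contains $e_{m,r}$.
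The union has cardinality $\sum_{r=1}^K|U_r|$, and $U_1\supseteq U_2\supseteq\cdots$.
It therefore suffices to prove, for every $h\ge1$, that
\begin{equation}\label{eq:mult}
h\,|U_{3h-2}|\le2M+K.
\end{equation}

Assume $U_{3h-2}\ne\emptyset$, and choose $m\in U_{3h-2}$ to maximize $\lambda=s(e_{m,h})/m$.
Let $X$ be an efficient set with at most $K$ items that contains $e_{m,1},\dots,e_{m,3h-2}$, and let
\[
P=\{e_{m',r}\mid m'\in U_{3h-2}\setminus\{m\},\ 1\le r\le h\}.
\]
Every item of $P$ has size at most $\lambda$ times its value.
Moreover, the integers in $[M,2M)$ other than $m$ are distinct and nonzero modulo $m$.

Suppose that $|P\setminus X|\ge m$.
By Lemma~\ref{lem:zero}, some nonempty $Q\subseteq P\setminus X$ with $|Q|\le h$ has value $qm$ for an integer $q$.
Since $qm<2Mh$, we have $1\le q\le2h-1$.
The set $Q'=\{e_{m,h},\dots,e_{m,h+q-1}\}$ is therefore contained in $X$.
It has value $qm$, and $s(Q')\ge\lambda qm\ge s(Q)$.
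Replacing $Q'$ by $Q$ contradicts the efficiency of $X$.

Thus $|P\setminus X|<m<2M$.
Also $|P\cap X|\le K-h$, because $X$ has at least $h$ items of value $m$.
Since $|P|=h(|U_{3h-2}|-1)$, inequality~\eqref{eq:mult} follows.
\end{proof}

\begin{lemma}\label{lem:gensize}
In every round, $s(B_i)\le48n+2$.
\end{lemma}
\begin{proof}
The light items of $B_i$ have total size less than $2$.

Let $G$ be the set of items of type $(j,a)$ in $A$.
In the unit $2^{-j}V/n$, their rounded values are integers in $[M,2M)$, where $M=2^{j-a-1}n\ge2^j$.
A feasible set has at most $K=2^{j+1}\le2M$ items of $G$.
Indeed, each of these items has value at least $V/K$ if $j=a$, and size greater than $1/K$ if $j<a$.

If $X$ is efficient in $A$, then $X\cap G$ is efficient in $G$, since otherwise we could improve $X$ by replacing this part.
As $\lceil K/3\rceil\le2^j$ and $\sum_{h\le2^j}1/h\le j+1$, Lemma~\ref{lem:union} gives $|B_i\cap G|\le12M(j+1)$.
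Every item of $G$ has size at most $2^{-j}$.
The heavy items of $B_i$ therefore have total size at most
\[
\sum_{j\ge0}\sum_{a\ge j}2^{-j}\cdot12(j+1)\,2^{j-a-1}n=12n\sum_{j\ge0}(j+1)2^{-j}=48n.\qedhere
\]
\end{proof}

A \emph{phase} is a maximal sequence of rounds with the same $V$.
The loss in a phase does not depend on its length.

\begin{lemma}\label{lem:phase}
Let $i_0,\dots,i_1$ be a phase with parameter $V$.
For every feasible $X\subseteq B_{i_0-1}\cup\{e_{i_0},\dots,e_{i_1}\}$, there is $Y\subseteq B_{i_1}$ with $s(Y)\le s(X)$ and $v(Y)\ge v(X)-5V/n$.
\end{lemma}
\begin{proof}
Let $A_i=B_{i_0-1}\cup\{e_{i_0},\dots,e_i\}$.
We replace the heavy and the light items of $X$ separately.

For every feasible set $Z$ of heavy items of $A_i$, some set of heavy items of $B_i$ has the same rounded value and no larger size.
If $Z\subseteq B_{i-1}\cup\{e_i\}$, the efficient set with that rounded value is such a set.
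This settles $i=i_0$.
For $i>i_0$, we reduce to this situation by applying the induction hypothesis to $Z\setminus\{e_i\}$.
Since $2^{-j}\le2v(e)/V+2s(e)$ for an item $e$ of type $(j,a)$, the replacement loses at most
\[
v(Z)-\hat v(Z)\le\frac Vn\Bigl(\frac{2v(Z)}{V}+2s(Z)\Bigr)\le\frac{4V}{n}.
\]

Next, sort the light items of $A_{i_1}$ by non-increasing density.
The algorithm drops one of them only if its predecessors have total size at least $1$.
Thus $B_{i_1}$ contains every feasible prefix.
Let $Z$ be the light part of $X$, and let $Q$ be the longest prefix with $s(Q)\le s(Z)$.
Either $Q$ contains all light items, or $Q$ and the next item together have value at least $v(Z)$.
In both cases $v(Q)\ge v(Z)-V/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The capacity is respected by Lemma~\ref{lem:gensize}.
Start with an optimal solution.
At the end of each phase, use Lemma~\ref{lem:phase} to replace the part of the current solution that has already arrived by a subset of the buffer.
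The solution stays feasible and ends as a subset of $B_T$.
The parameters of the phases are distinct powers of two, each at most $2\,\OPT(I)$, so their sum is at most $4\,\OPT(I)$.
Hence $\ALG(I)\ge(1-20/n)\OPT(I)$.
For large $R$, we can choose $n>(R-2)/96$, which proves the last assertion.
\end{proof}

\section{Proportional\&Removable Case}
From now on, $v(e)=s(e)$ for every item.
We first give a bound for every $R$, and then use it as one component of an algorithm with the optimal leading constant.

\subsection{Upper bound for every \texorpdfstring{$R$}{R}}
Algorithm~\ref{alg:two} is the trimming rule of Kellerer et al.~\cite{KMPS}, run online.
Its parameter is an integer $q\ge2$.

\begin{algorithm}[htb]
\caption{$\frac{q}{q-1}$-competitive algorithm for $R\ge q-1$}\label{alg:two}
$\mathcal F\ot\{\emptyset\}$\;
\For{$i\ot1,2,\dots$}{
  let $\mathcal C$ consist of the feasible sets among $X$ and $X\cup\{e_i\}$, for $X\in\mathcal F$\;
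  \lIf{some $X\in\mathcal C$ has $s(X)\ge1-1/q$}{keep only $X$ in all remaining rounds and stop}
  let $\mathcal F$ consist of a smallest and a largest member of $\mathcal C$ with size in $[\frac{j-1}q,\frac jq)$, for each $j=1,\dots,q-1$ for which such members exist\;
  $B_i\ot\bigcup_{X\in\mathcal F}X$\;
}
\end{algorithm}

\begin{theorem}\label{thm:two}
Algorithm~\ref{alg:two} uses space at most $q-1$ and satisfies $\ALG(I)\ge\min\{\OPT(I),1-1/q\}$.
Hence $\rp(R)\le1+1/\lfloor R\rfloor$ for every $R\ge1$.
\end{theorem}
\begin{proof}
The space used is at most $2\sum_{j=1}^{q-1}j/q=q-1$ before the algorithm stops, and at most $1$ afterwards.
If it stops, the guarantee is clear, so suppose that it does not.

We show by induction that, after round $i$, every feasible $X\subseteq I_i$ has sets $Y,Y'\in\mathcal F$ with
\[
s(Y)\le s(X)\le s(Y')\le s(Y)+1/q.
\]
We first find such a pair in $\mathcal C$.
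This is immediate if $e_i\notin X$.
Otherwise, add $e_i$ to the two sets for $X\setminus\{e_i\}$.
The smaller resulting set is feasible, so its size is below $1-1/q$.
The larger one is then feasible as well.
Now the minimum and maximum sizes in $\mathcal C$ survive in $\mathcal F$.
Also, two consecutive sizes in $\mathcal F$ either lie in one interval or are consecutive in $\mathcal C$.
Thus $\mathcal F$ contains a suitable pair too.

For an optimal $X$, the feasible set $Y'$ shows that $\ALG(I)=\OPT(I)$.
The last assertion follows by taking $q=\lfloor R\rfloor+1$.
\end{proof}

\subsection{Upper bound for large \texorpdfstring{$R$}{R}}
\begin{theorem}\label{thm:prop}
As $R\to\infty$, we have $\rp(R)=1+\dfrac{1+o(1)}{2R}$.
\end{theorem}

To halve the space, we keep only the smallest solution in each interval.
This rule can fail for solutions with two or more items.
The next lemma, proved in Appendix~\ref{app}, lets us reproduce almost all sums of two or more items from a small reserve.

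\begin{lemma}\label{lem:sketch}
Fix integers $k\ge2$ and $J\ge1$ and a real $\delta\in(0,1]$, and let $W$ be a sufficiently large integer.
There is a deterministic procedure that receives, one at a time, at most $J$ disjoint subsets of $\{1,\dots,W\}$.
On receiving a set, it irrevocably declares each element \emph{protected} or \emph{ordinary}, and it gives some of the protected elements one of the \emph{colors} $1,\dots,k$.
After every step, the following hold.
\begin{itemize}
\item[(i)] At most $\delta W$ numbers are protected.
\item[(ii)] For each color $a$, there is a set $E_a$ of at most $\delta W$ integers with the following property.
If $2\le r\le k$ and $t\notin E_a$ is a sum of $r$ ordinary numbers, with repetitions allowed, then $t$ is a sum of $r$ distinct numbers of color $a$.
\end{itemize}
\end{lemma}

\subsubsection{Algorithm}
Fix an integer $k\ge2$, let $n\ge k$ be a sufficiently large integer, and set
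\[
W=k^2n,\qquad\Delta=k^2+k,\qquad J=k^4,\qquad\delta=k^{-6}.
\]
An item is \emph{small} if its size is at most $1/k$, and \emph{large} otherwise.
A feasible set has fewer than $k$ large items.
The \emph{weight} of a large item is the integer $w(e)=\lfloor Ws(e)\rfloor\in[k^2,W]$.
Every set $X$ of at most $k$ large items satisfies
\begin{equation}\label{eq:weight}
w(X)\le Ws(X)\le w(X)+k.
\end{equation}
For sets of large items, we say that $Y$ \emph{covers} $X$ if $s(Y)\le s(X)$ and $w(Y)\ge w(X)-\Delta$.

The buffer is the union of four parts.
\begin{description}
\item[Part A.] Run Algorithm~\ref{alg:two} with $q=k$ on the whole input.

\item[Part B.] A small item belongs to \emph{class} $j$ if its size lies in $(\frac{j-1}n,\frac jn]$.
Accept items of class $1$ until their total size is at least $1$.
In each class $j\ge2$, keep the $\lfloor\frac n{j-1}\rfloor$ smallest and the $\lfloor\frac n{j-1}\rfloor$ largest items (all of them, if there are fewer).

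\item[Part C.] A weight becomes \emph{pending} when it first occurs.
Whenever $\lceil n/k^2\rceil$ weights are pending, pass them as one set to the procedure of Lemma~\ref{lem:sketch}, after which they are no longer pending.
This happens at most $J$ times.

For each pending or protected weight, keep the $k$ smallest items of that weight (all of them, if there are fewer).
When a weight receives color $a$, also put one item of that weight into a set $Z_a$, which is kept forever.
When a weight becomes ordinary, move its stored items to Part~D one at a time.
Later items with an ordinary weight go directly to Part~D.

\item[Part D.] Let $D$ be the set of all items sent to this part so far, and let $H\subseteq D$ be the set of those that it still holds.
It maintains a table of sets $M_0,\dots,M_n$.
Initially $D=H=M_0=\emptyset$, and the other entries are undefined.
Each new item is processed by Algorithm~\ref{alg:insert}.
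\end{description}

\begin{algorithm}[htb]
\caption{Insertion of an item $e$ into Part D}\label{alg:insert}
$D\ot D\cup\{e\}$\;
let $\mathcal C$ consist of the feasible sets among $M_c$ and $M_c\cup\{e\}$, over the defined entries\;
\For{$c\ot0,\dots,n$}{
  let $M_c$ be a smallest $X\in\mathcal C$ with $\lfloor w(X)/k^2\rfloor=c$, if one exists\;
}
\ForEach{color $a$ and integer $t$ that is the weight of a feasible subset of $D$}{
  let $X_t$ be a smallest subset of $D$ of weight $t$\;
  \If{no table entry and no subset of $Z_a$ covers $X_t$}{
    choose a subset of $H\cup\{e\}\cup Z_a$ that covers $X_t$, and call it a \emph{repair set}\;
  }
}
let $H$ be the set of items of $D$ that lie in a table entry or in a repair set just chosen\;
\end{algorithm}

The sets $X_t$ may contain dropped items; only their sizes and weights are used.

\subsubsection{Analysis}
\begin{lemma}\label{lem:cover}
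The repair sets in Algorithm~\ref{alg:insert} always exist.
Initially and after every insertion, each feasible $X\subseteq D$ is covered by a subset of $H\cup Z_a$, for each color $a$.
\end{lemma}
\begin{proof}
The covering property holds initially, and it persists when $Z_a$ grows.
Consider the insertion of $e$.
By induction, some $Y\subseteq H\cup Z_a$ covers $X_t\setminus\{e\}$, and $e\notin Y$.
Then $Y$ or $Y\cup\{e\}$ covers $X_t$, so a repair set can be chosen.
After the insertion, every $X_t$ therefore has a cover in $H\cup Z_a$.
A cover of $X_t$ covers all subsets of $D$ of weight $t$.
\end{proof}

The next lemma shows that the table can fail only just above a sum of two or more ordinary weights.

\begin{lemma}\label{lem:fail}
Suppose that, after an update of the table, no entry covers a feasible set $X\subseteq D$.
Then there is a feasible $G\subseteq D$ with $|G|\ge2$ and
\[
w(X)-\Delta\le w(G)\le w(X)-k.
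\]
\end{lemma}
\begin{proof}
Write $X=\{x_1,\dots,x_r\}$ in order of insertion.
The empty set is always a table entry, so $r\ge1$.
Let $Y_0=\emptyset$.
For $i=1,\dots,r$, let $Y_i$ be the entry with index $\lfloor w(Y_{i-1}\cup\{x_i\})/k^2\rfloor$, taken just before the insertion of $x_{i+1}$, or at the present time if $i=r$.

The size of an entry never increases.
By induction, $s(Y_{i-1})\le s(\{x_1,\dots,x_{i-1}\})$, so $Y_{i-1}\cup\{x_i\}$ belongs to $\mathcal C$ when $x_i$ is inserted.
Hence $Y_i$ is defined, and
\[
s(Y_i)\le s(Y_{i-1})+s(x_i),\qquad w(Y_i)>w(Y_{i-1})+w(x_i)-k^2.
\]
In particular, $Y_i\ne\emptyset$ for $i\ge1$, because $w(x_i)\ge k^2$.

Put $G_i=Y_i\cup\{x_{i+1},\dots,x_r\}$; this is a disjoint union.
Then $G_0=X$, $s(G_i)\le s(X)$, and $w(G_i)>w(G_{i-1})-k^2$.
The set $G_r$ is a table entry and does not cover $X$, so $w(G_r)<w(X)-\Delta$.
Let $i\ge1$ be the first index with $w(G_i)\le w(X)-k$.
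Then $w(G_i)>w(X)-k-k^2=w(X)-\Delta$, which forces $i<r$.
Thus $G_i$ contains both $x_{i+1}$ and the nonempty set $Y_i$, and we take $G=G_i$.
\end{proof}

\begin{lemma}\label{lem:propsize}
The four parts together use space at most $(\frac12+\frac8k)n+k+7$.
\end{lemma}
\begin{proof}
Part~A uses at most $k-1$.
In Part~B, class $1$ uses less than $2$, and a class $j\ge2$ uses at most $2j/(j-1)\le4$.
The total for Part~B is at most $4\lceil n/k\rceil\le4n/k+4$.
At the end of a round, Part~C holds at most $n/k$ items with pending weights and at most $(k+1)\delta W\le n/k$ items with protected weights.

By~\eqref{eq:weight}, we have $s(M_c)\le(c+2)/n$.
The table therefore uses at most $\sum_{c=0}^n(c+2)/n\le n/2+4$.

Suppose that a repair set is chosen for a pair $(a,t)$.
Apply Lemma~\ref{lem:fail} to $X_t$ to obtain $G$.
If $w(G)\notin E_a$, then Lemma~\ref{lem:sketch} gives $Y\subseteq Z_a$ with $|Y|=|G|<k$ and $w(Y)=w(G)$.
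We would have $w(Y)\ge t-\Delta$ and $Ws(Y)\le w(G)+k\le t\le Ws(X_t)$.
Then $Y$ would cover $X_t$, and no repair set would be chosen.
Hence $w(G)\in E_a$, that is, $t\in E_a+\{k,\dots,\Delta\}$.

It follows that an insertion chooses at most $k\Delta\delta W=(k+1)n/k^2\le2n/k$ repair sets.
Each has size at most $1$.
Adding the bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:proploss}
The algorithm satisfies $\ALG(I)\ge\OPT(I)-(1+2/k)/n$.
\end{lemma}
\begin{proof}
Let $L$ and $S$ be the sets of large and small items in an optimal solution.
For each weight, replace the items of that weight in $L$ by equally many smallest items of that weight in the input.
The resulting set has weight $w(L)$ and size at most $s(L)$.
Write it as $X\cup P$, where the weights in $X$ are ordinary and those in $P$ are pending or protected.
Each of these items is among the $k$ smallest of its weight.
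Hence $X\subseteq D$, and $P$ is stored in Part~C.

Since $|P|<k$, some color $a$ does not occur among the weights in $P$.
By Lemma~\ref{lem:cover}, some $Y\subseteq H\cup Z_a$ covers $X$.
The choice of $a$ ensures that $Y$ is disjoint from $P$.
Thus $L'=Y\cup P$ lies in the buffer, and~\eqref{eq:weight} gives
\[
s(L)\ge s(L')\ge s(L)-\frac{k+\Delta}{W}=s(L)-\frac{1+2/k}{n}.
\]

We now add small items.
Let $q_j$ be the number of items of class $j$ in $S$; for $j\ge2$, we have $q_j\le\lfloor n/(j-1)\rfloor$.
Start with the $q_j$ smallest items of each class $j\ge2$.
Exchange one item at a time within its class until the set consists of the $q_j$ largest items of each such class.
Then add the stored items of class $1$ one at a time.
This produces subsets $S_0,\dots,S_m$ of Part~B with $s(S_0)\le s(S)\le s(S_m)$, in which consecutive sizes differ by at most $1/n$.

The set $L'\cup S_0$ is feasible.
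Let $i$ be the last index for which $L'\cup S_i$ is feasible.
If $i=m$, its size is at least $\OPT(I)-(1+2/k)/n$.
Otherwise, its size exceeds $1-1/n\ge\OPT(I)-1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Fix $k$.
For large $R$, let $n$ be the largest integer with $(\frac12+\frac8k)n+k+7\le R$.
By Lemma~\ref{lem:propsize}, the algorithm respects the capacity.
If $\ALG(I)<\OPT(I)$, then Part~A and Theorem~\ref{thm:two} guarantee $\ALG(I)\ge1-1/k$.
Lemma~\ref{lem:proploss} therefore gives, for every input,
\[
\frac{\OPT(I)}{\ALG(I)}\le1+\frac{1+2/k}{(1-1/k)\,n}=1+\frac{k+2}{(k-1)\,n}.
\]
Consequently,
\[
\limsup_{R\to\infty}R\,(\rp(R)-1)\le\Bigl(\frac12+\frac8k\Bigr)\frac{k+2}{k-1}.
\]
The right side tends to $1/2$ as $k\to\infty$.
Theorem~\ref{thm:known} supplies the matching lower bound.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:sketch}}\label{app}
The argument resembles the proof of the arithmetic removal lemma~\cite{Green}.
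We need the additional feature that the elements removed from the first set are chosen before the other sets are known, so we give the proof in full.

We work in $\Z_N$ and write $\E$ for the average over $\Z_N$.
Put $(f*g)(x)=\E_yf(y)g(x-y)$ and $\|f\|^2=\E|f|^2$.
For a character $\chi$, put $\hat f(\chi)=\E_xf(x)\overline{\chi(x)}$.
Then $f=\sum_\chi\hat f(\chi)\chi$ and $\|f\|^2=\sum_\chi|\hat f(\chi)|^2$.
If $r\ge2$ and $\E|g_i|\le1$ for all $i$, then Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:fourier}
|(f*g_1*\dots*g_r)(0)|\le\max_\chi|\hat f(\chi)|\cdot\|g_1\|\,\|g_2\|.
\end{equation}

Fix $\alpha\in(0,1)$.
For a function $\nu\ge0$, call $x\in A$ \emph{$\nu$-dense in $A$} if $(1_A*\nu)(x)\ge\alpha$.

\begin{lemma}\label{lem:reg}
For $k\ge2$, there is $c=c(k,\alpha)>0$ with the following property.
For every $N$ and $L\subseteq\Z_N$, there are a function $\nu\ge0$ and a set $L^\circ\subseteq L$ with $|L^\circ|\le(k+1)\alpha N$ such that:
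\begin{itemize}
\item[(a)] Every $A\subseteq\Z_N$ has at most $\alpha N$ elements that are not $\nu$-dense in $A$.
\item[(b)] Let $2\le r\le k$ and $A_1,\dots,A_r\subseteq\Z_N$.
Suppose that $x_0+x_1+\dots+x_r=0$, where $x_0\in L\setminus L^\circ$ and $x_i$ is $\nu$-dense in $A_i$ for $i\ge1$.
Then $(1_L*1_{A_1}*\dots*1_{A_r})(0)\ge c$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f=1_L$ and $\beta=\alpha^{k+2}/(4k+12)$.
Order the characters $\chi_1,\dots,\chi_N$ so that $|\hat f(\chi_i)|$ is non-increasing; indices beyond $N$ are ignored below.
Since $\|f\|\le1$, we have $|\hat f(\chi_i)|\le i^{-1/2}$.
Define
\[
\gamma(m)=\lceil2\pi m/\beta\rceil^{-m},\qquad m_0=1,\qquad m_{l+1}=\lceil(\beta\gamma(m_l))^{-2}\rceil.
\]
For some $0\le l<\lceil\beta^{-2}\rceil$, the sum of $|\hat f(\chi_i)|^2$ over $m_l<i\le m_{l+1}$ is at most $\beta^2$.
Put $m=m_l$ and $\gamma=\gamma(m)$.
Note that $\gamma\ge\gamma_0$ for some $\gamma_0>0$ depending only on $k$ and $\alpha$.
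Split the Fourier expansion as $f=f_1+f_2+f_3$, according to the ranges $i\le m$, $m<i\le m_{l+1}$, and $i>m_{l+1}$.
Then
\[
\E|f_2|\le\|f_2\|\le\beta,\qquad\max_\chi|\hat f_3(\chi)|\le\beta\gamma.
\]

Let $B=\{y\mid|\chi_i(y)-1|\le\beta/m\text{ for all }i\le m\}$.
This set is symmetric, and
\begin{equation}\label{eq:period}
|f_1(x+y)-f_1(x)|\le\beta\qquad(x\in\Z_N,\ y\in B).
\end{equation}
Divide the unit circle into $\lceil2\pi m/\beta\rceil$ equal arcs.
There is a set of at least $\gamma N$ elements that each $\chi_i$ with $i\le m$ maps into a single arc.
The differences of these elements lie in $B$, so $|B|\ge\gamma N$.

Set $\mu=(N/|B|)1_B$ and $\nu=\mu*\mu$.
The function $\nu$ is symmetric and supported on $B+B$.
It satisfies $\E\nu=1$, $0\le\nu\le1/\gamma$, and $\sum_\chi|\hat\nu(\chi)|=\|\mu\|^2\le1/\gamma$.

For (a), let $A'$ be the set of elements of $A$ that are not $\nu$-dense in $A$.
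Then
\[
\alpha\frac{|A'|}N\ge\E\bigl[1_{A'}\cdot(1_{A'}*\nu)\bigr]=\|1_{A'}*\mu\|^2\ge\Bigl(\frac{|A'|}N\Bigr)^2,
\]
so $|A'|\le\alpha N$.

Write $\nu^{*r}$ for the $r$-fold convolution of $\nu$.
Let $L^\circ$ consist of those $x\in L$ that are not $\nu$-dense in $L$, or that satisfy $(|f_2|*\nu^{*r})(x)>\beta/\alpha$ for some $1\le r\le k$.
By (a) and Markov's inequality, $|L^\circ|\le(k+1)\alpha N$.
For $x_0\in L\setminus L^\circ$, bounding the contributions of $f_1$, $f_2$, and $f_3$ in turn gives
\begin{equation}\label{eq:dense}
\alpha\le(f*\nu)(x_0)\le\bigl(\operatorname{Re}f_1(x_0)+2\beta\bigr)+\beta/\alpha+\beta.
\end{equation}

For (b), put $g_i(y)=1_{A_i}(y)\nu(x_i-y)$ and $g=g_1*\dots*g_r$.
We have $\alpha\le\E g_i\le1$ and $\|g_i\|^2\le1/\gamma$.
Moreover, $\alpha^k\le\E g\le1$ and $0\le g(-z)\le\nu^{*r}(x_0-z)$ for all $z$.
In particular, $g(-z)\ne0$ implies that $z-x_0$ is a sum of $2r$ elements of $B$.
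By~\eqref{eq:period} and~\eqref{eq:dense},
\[
\operatorname{Re}(f_1*g)(0)\ge(\E g)\bigl(\operatorname{Re}f_1(x_0)-2k\beta\bigr)\ge\alpha^{k+1}-(2k+4)\beta/\alpha.
\]
Also $|(f_2*g)(0)|\le(|f_2|*\nu^{*r})(x_0)\le\beta/\alpha$, and $|(f_3*g)(0)|\le\beta$ by~\eqref{eq:fourier}.
Hence
\[
(f*g)(0)\ge\alpha^{k+1}-(2k+6)\beta/\alpha=\alpha^{k+1}/2.
\]
Since $1_{A_i}\ge\gamma g_i$, statement (b) holds with $c=\gamma_0^k\alpha^{k+1}/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $N=kW+1$ and $\alpha=\delta/(2kJ(3k+J+1))$.
Two sums of at most $k$ numbers from $\{1,\dots,W\}$ are equal if and only if they are equal in $\Z_N$.
We may therefore work in $\Z_N$.

When the $j$th set $L_j$ arrives, obtain $\nu_j$ and $L_j^\circ$ from Lemma~\ref{lem:reg}.
Next, choose disjoint color classes $C_{j,1},\dots,C_{j,k}\subseteq L_j$ such that
\begin{equation}\label{eq:sample}
\bigl|\widehat{1_{C_{j,a}}}(\chi)-\alpha\widehat{1_{L_j}}(\chi)\bigr|\le N^{-1/3}\qquad\text{for all $a$ and $\chi$.}
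\end{equation}
To see that they exist, color the elements of $L_j$ independently, using each color with probability $\alpha$ and no color with probability $1-k\alpha$.
By Hoeffding's inequality for the real and imaginary parts, each of the $kN$ conditions fails with probability $\exp(-\Omega(N^{1/3}))$.
For large $N$, a suitable coloring thus exists and can be found by exhaustive search.
The trivial character gives $|C_{j,a}|\le\alpha N+N^{2/3}\le2\alpha N$.

Protect the colored elements, the elements of $L_j^\circ$, and the elements that are not $\nu_{j'}$-dense in $L_j$ for some $j'\le j$.
Declare the rest of $L_j$ ordinary.
In total, at most $J(3k+J+1)\alpha N\le\delta W$ numbers are protected, which proves~(i).

For (ii), fix a time, a color $a$, and $2\le r\le k$.
Let $U$ be the set of residues that are not sums of $r$ distinct numbers of color $a$.
Let $E_{a,r}$ consist of those $t\in U$ for which $-t$ is not $\nu_j$-dense in $-U$, for some set $L_j$ received so far.
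By Lemma~\ref{lem:reg}(a), the set $E_a=\bigcup_{r=2}^kE_{a,r}$ has at most $kJ\alpha N\le\delta W$ elements.

Suppose, for a contradiction, that $t\in U\setminus E_a$ is a sum $y_1+\dots+y_r$ of ordinary numbers.
Let $y_i\in L_{j_i}$, and order the terms so that $j_1\le\dots\le j_r$.
Then $y_1\notin L_{j_1}^\circ$, each $y_i$ is $\nu_{j_1}$-dense in $L_{j_i}$, and $-t$ is $\nu_{j_1}$-dense in $-U$.
Lemma~\ref{lem:reg}(b) gives
\[
(1_{L_{j_1}}*\dots*1_{L_{j_r}}*1_{-U})(0)\ge c.
\]
Multiply by $\alpha^r$, and replace the functions $\alpha1_{L_{j_i}}$ by $1_{C_{j_i,a}}$ one at a time.
By~\eqref{eq:fourier} and~\eqref{eq:sample}, each replacement changes the left side by at most $N^{-1/3}$.
For large $N$, we obtain
\[
(1_{C_{j_1,a}}*\dots*1_{C_{j_r,a}}*1_{-U})(0)\ge\alpha^kc-kN^{-1/3}\ge\alpha^kc/2.
\]
Thus at least $\alpha^kcN^r/2$ ordered $r$-tuples of numbers of color $a$ have their sum in $U$.
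At most $k^2N^{r-1}$ tuples have a repeated entry.
For large $N$, some $r$ distinct numbers of color $a$ therefore have their sum in $U$, which contradicts the definition of $U$.
All requirements on $N$ depend only on $k$, $J$, and $\delta$, so the lemma follows.
\end{proof}

\end{document}
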